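\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\succR}{\mathsf{succ}\exists\mathbb{R}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\BCI}{\mathsf{BoundedCI}}
\newcommand{\Bin}{\mathsf{BinaryCI}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\addr}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{On binary conditional independence and real arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

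\begin{abstract}
We determine the complexity of the implication problem for probabilistic conditional independence over binary variables, and more generally over variables with given cardinality bounds. The problem was known to be co-$\NEXP$-hard and to lie in $\EXPSPACE$. We show that it is complete for the complement of $\succR$, the class of nondeterministic exponential time over the reals. This remains true for strictly positive distributions and for atoms with at most two conditioning variables. With at most one conditioning variable the problem is still $\EXP$-hard. The hardness proofs encode polynomial equations in the moments of a distribution.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In this article we settle the complexity of conditional independence implication for binary random variables. Independence has been treated in probabilistic team semantics by Hannula, Hirvonen, and Kontinen \cite{HHK}. They unfold an independence atom into a family of \emph{extended atoms}, each of which concerns a few definable events, and translate these into polynomial equations between the weights of a team. One short atom thus stands for exponentially many equations. We show that, conversely, every succinctly described system of polynomial equations can be packed into polynomially many independence atoms.

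The implication problem asks whether every distribution that satisfies a given set of conditional independence statements also satisfies a further one. It goes back to Dawid \cite{Dawid} and to Pearl and Paz \cite{PearlPaz}, and it is a basic reasoning task in the theory of graphical models \cite{GeigerPearl}. For unconditional statements it can be solved in polynomial time \cite{GPP}. In general it is undecidable, as shown by Li \cite{Li} and by K\"uhne and Yashfe \cite{KY}.

In most statistical models the number of values of each variable is known in advance. The problem then becomes decidable by a reduction to real arithmetic \cite{GeigerMeek,Niepert}, and Hannula et al.\ \cite{Facets} placed the binary case in $\EXPSPACE$. Makowski \cite{Makowski} proved that the binary case is co-$\NEXP$-hard by adapting a tiling construction of Li \cite{LiTiling}, and left the exact complexity open. A recent preprint \cite{CH} places the existential theory of the reals in the counting hierarchy. By padding this refines the upper bound, but it does not close the gap. Moreover, the tiling construction forces some variables to be functions of others, so it gives no lower bound for strictly positive distributions.

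The class that turns out to describe the problem is $\succR$. It was introduced by van der Zander, Bl\"aser, and Li\'skiewicz \cite{ZBL}, who proved that satisfiability for a probabilistic language with sums and products is complete for it. Bl\"aser et al.\ \cite{BDLZ} identified the class with nondeterministic exponential time on real random access machines, and obtained completeness results for probabilistic independence logic. These languages have arithmetic operations, or quantifiers and first-order literals, none of which is available in an implication problem. For scalar Gaussian variables, where a distribution has only polynomially many parameters, Boege \cite{Boege} showed that implication is complete for the universal theory of the reals.

Our main result, Theorem \ref{main}, is that both the binary and the bounded implication problem are co-$\succR$-complete. The same holds if only strictly positive distributions are admitted. In the hard instances one premise has two conditioning variables and all the others have at most one. Without that premise we still obtain $\EXP$-hardness (Theorem \ref{orderone}). The polynomial-time algorithm for unconditional statements therefore cannot be extended even to a single conditioning variable.

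The reduction stores real numbers in the moments of a distribution, that is, in the coefficients of its Bahadur expansion \cite{Bahadur}. For unbiased bits this amounts to using extended atoms about parity events, which also underlie the counterexamples in \cite{GPP}. With each of several variables we associate a multilinear polynomial whose coefficients are moments. Conditioning on one bit can force such a polynomial to be a multiple of another one, or of a product of two others. Conditioning on two bits can force four of them to be linearly dependent. These conditions are unaffected by scaling, so they can be realized arbitrarily close to the uniform distribution. We show that they nevertheless suffice for arithmetic on exponentially many real numbers.

\section{Preliminaries}

We write unions of sets of variables by juxtaposition and omit the braces of singletons, so that $STz$ stands for $S\cup T\cup\{z\}$. The constant bit strings, of whatever length the context requires, are denoted by $\bar 0$ and $\bar 1$.

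\subsection{Probabilistic teams and the implication problem}

Let $V$ be a finite set of variables, each $x\in V$ with a finite nonempty range $A_x$. A \emph{probabilistic team}, or just a \emph{team}, is a probability distribution $\PP$ on the set $\prod_{x\in V}A_x$ of assignments. It is \emph{positive} if every assignment has positive weight, and \emph{binary} if $|A_x|\leq 2$ for all $x$.

For a quantifier-free formula $\delta$, let $\PP(\delta)$ be the total weight of the assignments that satisfy $\delta$. Following \cite{HHK}, the \emph{extended atom} $\delta_1\ind_{\delta_0}\delta_2$ holds in $\PP$ if
\begin{equation}\label{ext}
\PP(\delta_0\wedge\delta_1)\cdot\PP(\delta_0\wedge\delta_2)=\PP(\delta_0)\cdot\PP(\delta_0\wedge\delta_1\wedge\delta_2).
\end{equation}
For $U,W,Z\subseteq V$, the \emph{conditional independence atom} $U\ind_Z W$ holds in $\PP$ if
\begin{equation}\label{unfold}
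(U=\bar b)\ind_{Z=\bar d}(W=\bar c)\quad\text{holds for all tuples of values }\bar b,\bar c,\bar d.
\end{equation}
This is the usual notion of conditional independence, in the form given in \cite[Section 4.2]{HHK}. From now on, \emph{atom} means conditional independence atom. The atom is \emph{disjoint} if $U,W,Z$ are pairwise disjoint. Its \emph{order} is $|Z|$, and we write $U\ind W$ when $Z=\varnothing$. Recall that a disjoint atom holds whenever the marginal of $\PP$ on $UWZ$ is the product of a function of $UZ$ and a function of $WZ$.

A \emph{counterexample} to $\Sigma\Rightarrow\tau$ is a team that satisfies all atoms in the set $\Sigma$ and violates the atom $\tau$. We study the following problems.
\begin{itemize}
\item $\BCI$: given $\Sigma$, $\tau$, and a positive integer $K_x$ in binary for each variable $x$, decide whether $\Sigma\Rightarrow\tau$ has no counterexample with $|A_x|\leq K_x$ for all $x$.
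\item $\Bin$: the special case in which $K_x=2$ for all $x$.
\item $\Bin_k$: the special case of $\Bin$ in which all atoms are disjoint and have order at most $k$.
\end{itemize}
A superscript $+$ indicates the variant in which only positive teams count as counterexamples.

\subsection{The class $\succR$}

Consider a sentence $\exists x_1\dots\exists x_r\,\varphi$, where $\varphi$ is built from the variables and the symbols $0,1,+,\cdot,<,\leq,=,\neg,\wedge,\vee$. A Boolean circuit \emph{encodes} the sentence if it maps the binary name of each node in the syntax tree of $\varphi$ to the label, the parent, and the children of that node. The problem $\mathsf{succETR}$ consists of the circuits that encode a sentence true in $\R$. The class $\succR$ consists of the problems that reduce to it \cite{ZBL}. All reductions in this paper are polynomial-time many-one reductions. We have $\NEXP\subseteq\succR\subseteq\EXPSPACE$, and we use the following characterization.

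\begin{theorem}[\cite{BDLZ}]\label{ram}
A language is in $\succR$ if and only if it is accepted by a nondeterministic real random access machine in time $2^{\ell^{O(1)}}$, where $\ell$ is the length of the input.
\end{theorem}

Such a machine can guess real numbers, and it performs arithmetic operations and comparisons at unit cost.

\section{Translation from conditional independence to real arithmetic}

\subsection{Equations between weights}

The upper bound comes from the translation in \cite[Theorem 5.1]{HHK}, which uses one real variable for the weight of each assignment. The $\EXPSPACE$ bound of \cite{Facets} has the same origin.

\begin{prop}\label{upper}
The problems $\BCI$ and $\BCI^+$ are in \emph{co-}$\succR$.
\end{prop}
\begin{proof}
Let $\ell$ be the length of the input. Guess the sizes of the ranges, and guess a real weight for each of the at most $\prod_xK_x\leq 2^{\ell}$ assignments. Check that the weights are nonnegative (respectively, positive) and add up to $1$. By \eqref{unfold}, each atom is a conjunction of $2^{O(\ell)}$ equations \eqref{ext}, and each of these can be tested with $2^{O(\ell)}$ arithmetic operations. Accept if all atoms of $\Sigma$ hold and $\tau$ fails. The claim now follows from Theorem \ref{ram}.
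\end{proof}

\subsection{Equations between moments}

For the lower bound we write the same equations in other coordinates. Let $\PP$ be a binary team, and regard the values of the variables as real numbers. If $x$ has positive variance, let $\hat x=(x-\E x)/\sqrt{\operatorname{Var}x}$. Otherwise let $\hat x=0$. For $S\subseteq V$ define
\[
\hat S:=\prod_{x\in S}\hat x\qquad\text{and}\qquad m(S):=\E[\hat S].
\]
Thus $m(\varnothing)=1$, and $m(x)=0$ for every variable $x$. On the support of $\PP$, each function of $x$ is a linear combination of $1$ and $\hat x$. Hence each function of a set $U$ of variables is a linear combination of the functions $\hat S$ with $S\subseteq U$.

\begin{lem}\label{moments}
The following hold for every binary team and all disjoint atoms.
\begin{itemize}
\item[(i)] $U\ind W$ holds if and only if $m(ST)=m(S)m(T)$ for all $S\subseteq U$ and $T\subseteq W$.
\item[(ii)] If $U\ind_zW$ holds, then $m(ST)=m(S)m(T)+m(Sz)m(Tz)$ for all $S\subseteq U$ and $T\subseteq W$.
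\item[(iii)] If $U\ind_{uv}W$ holds and $T\subseteq W$, then there are $c_0,\dots,c_3\in\R$ such that
\[
m(ST)=c_0m(S)+c_1m(Su)+c_2m(Sv)+c_3m(Suv)\quad\text{for all }S\subseteq U.
\]
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $U\ind_ZW$ holds, and let $\phi$ and $\psi$ be real functions of $U$ and $W$, respectively. For $\PP(Z=\bar d)>0$, multiply the equation of the extended atom in \eqref{unfold} by $\phi(\bar b)\psi(\bar c)/\PP(Z=\bar d)$. Summing over $\bar b,\bar c,\bar d$ gives
\begin{equation}\label{bilinear}
\E[\phi\psi]=\E\big[\E[\phi\mid Z]\cdot\E[\psi\mid Z]\big]=\E\big[\phi\cdot\E[\psi\mid Z]\big].
\end{equation}
We apply this with $\phi=\hat S$ and $\psi=\hat T$.

For $Z=\varnothing$ we obtain one direction of (i). The other direction follows by bilinearity, because the indicator functions of $U=\bar b$ and $W=\bar c$ are linear combinations of the functions $\hat S$ and $\hat T$, respectively.

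For (ii), it suffices to note that $\E[\hat T\mid z]=m(T)+m(Tz)\hat z$. This is clear if $z$ is almost surely constant, and otherwise $1,\hat z$ is an orthonormal basis for the functions of $z$.

For (iii), write $\E[\hat T\mid u,v]$ in the form $c_0+c_1\hat u+c_2\hat v+c_3\hat u\hat v$.
\end{proof}

\section{Two kinds of equation systems}

The reduction passes through two intermediate problems. The first is a normal form for $\mathsf{succETR}$. The second describes what we can express by means of Lemma \ref{moments}.

\subsection{Succinct systems}

\begin{defn}\label{succdef}
A \emph{succinct system} consists of numbers $N\geq 2$ and $n\geq 3N+2$, given in unary, and two formulas $\theta_\times,\theta_+$ in conjunctive normal form over Boolean variables $s_1,\dots,s_n$, each with at least one clause. We split every $s\in\{0,1\}^n$ into consecutive blocks $s^1,s^2,s^3,s^4$, of which the first three have length $N$. We require that
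\begin{itemize}
\item[(a)] $\bar 0$ satisfies both formulas, and
\item[(b)] $\theta_+$ has satisfying assignments with $(s^1,s^2,s^3)=(\bar 0,\bar 1,\bar 1)$ and with $(s^1,s^2,s^3)=(\bar 1,\bar 0,\bar 1)$.
\end{itemize}
A \emph{solution} is a function $\xi\colon\{0,1\}^N\to\R$ such that $\xi(\bar 0)=1$, $\xi(\bar 1)=0$, and
\begin{align*}
\xi(s^1)\cdot\xi(s^2)&=\xi(s^3)\quad\text{for all }s\models\theta_\times,\\
\xi(s^1)+\xi(s^2)-1&=\xi(s^3)\quad\text{for all }s\models\theta_+.
\end{align*}
A \emph{multiplicative} succinct system is defined in the same way, with $\theta_+$ and everything that refers to it omitted.
\end{defn}

The summand $-1$ makes both equations true at $s=\bar 0$, which will allow us to use this point for normalization. Similar normal forms appear in \cite{ZBL}. The proof of the next lemma uses only standard encodings.

\begin{lem}\label{normalform}
\begin{itemize}
\item[(i)] Every problem in $\succR$ reduces to the solvability of succinct systems.
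\item[(ii)] Every problem in $\EXP$ reduces to the solvability of multiplicative succinct systems.
\end{itemize}
\end{lem}
\begin{proof}
(i) Consider an instance of $\mathsf{succETR}$. Take a real unknown for each variable of the encoded sentence and for each node of its syntax tree. The latter holds the value of a term, or the truth value $b\in\{0,1\}$ of a formula. Leaves and arithmetic nodes get the obvious equations. The connectives $\neg,\wedge,\vee$ get the equations $b=1-b_1$, $b=b_1b_2$, and $b=b_1+b_2-b_1b_2$. A comparison between values $p$ and $q$ gets a fresh unknown $t$, the equation $b^2=b$, and the equation
\begin{align*}
b(q-p-t^2)+(1-b)((p-q)t^2-1)&=0\quad\text{for }p\leq q,\\
b((q-p)t^2-1)+(1-b)(p-q-t^2)&=0\quad\text{for }p<q,\\
b(p-q)+(1-b)((p-q)t-1)&=0\quad\text{for }p=q.
\end{align*}
In each case a suitable $t$ exists exactly when $b$ is the correct truth value. At the root we require $b=1$. The equations are then solvable if and only if the sentence is true.\footnote{Circuits that do not encode a tree can be rejected at the same time. A local inconsistency or a second root contributes the equation $0=1$, and equations $d_v=d_{\mathrm{parent}(v)}+1$ in fresh unknowns rule out cycles.}

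Using two unknowns for the constants $1$ and $0$, and boundedly many further unknowns per node, split these equations into equations of the forms $pq=r$ and $p+q=r$. Replace each $p+q=r$ by $p+q-1=t$ and $r+0-1=t$ with a fresh $t$. Name the unknowns by bit strings of polynomial length $N$, so that the constant $1$ is named $\bar 0$ and the constant $0$ is named $\bar 1$. Add the true equations $1+0-1=0$ and $0+1-1=0$, which will ensure (b).

For each of the two types of equations, a polynomial-size circuit with additional guessed inputs recognizes the triples $(s^1,s^2,s^3)$ of names that form an equation: it guesses where in the tree the equation arises and consults the given circuit. With one Boolean variable for each guessed input and each gate, we obtain a formula in conjunctive normal form whose satisfying assignments project exactly onto these triples. To ensure (a), take a new Boolean variable $s_*$, add $\neg s_*$ to every clause, and add the clauses $s_*\vee\neg s_k$ for $k\leq 3N$. This adds only the triple $(\bar 0,\bar 0,\bar 0)$, whose equation is true. Finally, pad with unused variables to reach a common $n$.

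(ii) Consider the computation table of a deterministic exponential-time Turing machine on a given input. The first row and the boundary columns are known, and every other entry is determined by the three entries above it. We may assume that the verdict appears in a fixed cell of the last row. Take an unknown for each statement ``this cell contains this symbol''. Set the unknowns of the known entries to $1$, and set the unknown of the rejecting verdict to $0$. For every instance ``$p$, $q$, and $r$ imply $t$'' of the transition rule, add the equations $pq=p'$, $p'r=p''$, and $p''t=p''$ with fresh $p',p''$.

If the machine accepts, the truth values of the statements extend to a solution. Conversely, by induction on the rows, every solution gives the value $1$ to all true statements. So there is no solution if the machine rejects. The equations $p=1$ and $p=0$ can be written as $1\cdot 1=p$ and $0\cdot 0=p$, and $\theta_\times$ is then obtained as in (i).
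\end{proof}

\subsection{Multilinear systems}

Let $X$ be a finite set of indeterminates, and write $\chi_S=\prod_{x\in S}x$ for $S\subseteq X$. We denote the coefficients of a real multilinear polynomial $f$ by $f[S]$, so that $f=\sum_Sf[S]\chi_S$. The \emph{restriction} of $f$ to $Y\subseteq X$ is
\[
f|_Y:=\sum_{S\subseteq Y}f[S]\chi_S.
\]
If $f$ is viewed as a function on $\{-1,1\}^X$, then $f|_Y$ is its average over the coordinates outside $Y$.

\begin{defn}\label{multidef}
A \emph{multilinear system} consists of a set $X$, an ordered list of unknowns $f$, each with a nonempty \emph{scope} $X_f\subseteq X$, a distinguished unknown called the \emph{goal}, and a set of constraints. A constraint involves pairwise distinct unknowns and has one of the following forms.
\begin{itemize}
\item[(1)] $f|_Y=0$, where $Y\subseteq X_f$.
\item[(2)] $f\leftarrow_{\cY}g$, where $\cY$ is a list of subsets of $X_f\cap X_g$. It states that there is one $c\in\R$ such that $f|_Y=c\cdot g|_Y$ for all $Y\in\cY$.
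\item[(3)] $f\leftarrow g\cdot h$, where $X_f$ is the disjoint union of $X_g$ and $X_h$. It states that $f=c\cdot gh$ for some $c\in\R$.
\item[(4)] $\lin(f_1,f_2,f_3,f_4)$, where all four scopes are $X$. It states that $f_1,\dots,f_4$ are linearly dependent.
\end{itemize}
We require that
\begin{itemize}
\item[(a)] in (2) and (3), the unknown $f$ comes later in the list than the unknowns on the right, and
\item[(b)] any two constraints have at most one unknown in common.
\end{itemize}
A \emph{solution} assigns to each unknown $f$ a multilinear polynomial in $X_f$ without constant term, in such a way that all constraints hold and the goal is not the zero polynomial.
\end{defn}

The constant $c$ in (2) and (3) is allowed to be zero. Thus a nonzero left-hand side forces a nonzero right-hand side, but not conversely.

\section{Translation from succinct systems to multilinear systems}

A multilinear system determines its unknowns at most up to scalar factors. We therefore represent real numbers by ratios of coefficients, and use the goal to make all denominators nonzero.

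\begin{theorem}\label{tomulti}
From a succinct system one can compute in polynomial time a multilinear system that is solvable if and only if the succinct system is solvable. It has one constraint of type (4), or none if the succinct system is multiplicative.
\end{theorem}
\begin{proof}
Let $X=\{x_{k,\alpha}\mid 1\leq k\leq n,\ \alpha\in\{0,1\}\}$. For $s\in\{0,1\}^n$, put $\addr{s}=\{x_{k,s_k}\mid 1\leq k\leq n\}$ and abbreviate $f[\addr{s}]$ by $f[s]$. Let $X_j$ be the set of those $x_{k,\alpha}$ for which $k$ is a position of the $j$th block. For a polynomial $f$ with scope $X_j$ and a value $i$ of that block, $\addr{i}\subseteq X_j$ and $f[i]$ are defined likewise. We regard a clause $C$ as a set of literals $s_k=\alpha$ and define
\[
\cY_C:=\{X\setminus\{x_{k,1-\alpha}\}\mid (s_k=\alpha)\in C\}.
\]
Then $s\models C$ if and only if $\addr{s}\subseteq Y$ for some $Y\in\cY_C$.

The system is built in the following steps, and the unknowns are listed in the order in which they are introduced. A product with more than two factors is formed from left to right by constraints of type (3). Each partial product gets one unknown, which is shared by all products that begin with it.
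\begin{itemize}
\item[(S1)] For each $k\leq n$, introduce $e_k$ with scope $\{x_{k,0},x_{k,1}\}$. For $j=1,\dots,4$, introduce $w_j\leftarrow\prod_ke_k$, where $k$ ranges over the positions of the $j$th block. For $j=1,2,3$, introduce $p_j$ with scope $X_j$.
\item[(S2)] Introduce
\begin{gather*}
w\leftarrow w_1w_2w_3w_4,\qquad f_\times\leftarrow p_1p_2w_3w_4,\\
f_1\leftarrow p_1w_2w_3w_4,\qquad f_2\leftarrow w_1p_2w_3w_4,\qquad f_3\leftarrow w_1w_2p_3w_4,
\end{gather*}
and add the constraint $f_1|_{\addr{\bar 1}}=0$.
\item[(S3)] Introduce $f_+$ with scope $X$, and add the constraint $\lin(w,f_1,f_2,f_+)$.
\item[(S4)] Write the conditions $s^1=s^2$ and $s^1=s^3$ in conjunctive normal form, with $2N$ clauses each. Let $(f,g,\theta)$ range over the triples
\[
(f_1,f_2,\ s^1=s^2),\qquad(f_1,f_3,\ s^1=s^3),\qquad(f_\times,f_3,\theta_\times),\qquad(f_+,f_3,\theta_+).
\]
If $\theta=C_1\wedge\dots\wedge C_r$, introduce fresh unknowns $h_1,\dots,h_r$ with scope $X$. Writing $h_0$ for $f$, add the constraints
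\[
h_l\leftarrow_{\cY_{C_l}}h_{l-1}\quad(1\leq l\leq r)\qquad\text{and}\qquad h_r\leftarrow_{\{X\}}g.
\]
\item[(S5)] Call the unknowns with scope $X$ that have been introduced so far \emph{full}. Introduce $a_0$ with scope $\addr{\bar 0}$, $a_1$ with scope $\addr{\bar 1}$, and the goal $a$ with scope $X$. Add the constraints
\[
a_0\leftarrow_{\{\addr{\bar 0}\}}g\quad\text{for each full }g,\qquad a_1\leftarrow_{\{\addr{\bar 1}\}}w,\qquad a\leftarrow a_0\cdot a_1.
\]
\end{itemize}
For a multiplicative system, omit (S3) and the last triple in (S4), and ignore $f_+$ below.

The construction takes polynomial time, and condition (a) of Definition \ref{multidef} is clear. For condition (b), note that no two product constraints have the same pair of factors, and no product is multiplied by one of its own factors. No two of $w,f_1,f_2,f_+$ occur together outside (S3). Each pair of unknowns in a constraint from (S4) or (S5) contains an unknown introduced in that step, and occurs in that constraint only.

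\underline{From a solution of the succinct system}: Let $\xi$ be a solution. Put
\[
e_k=x_{k,0}+x_{k,1},\qquad p_j=\sum_{i\in\{0,1\}^N}\xi(i)\chi_{\addr{i}},
\]
form all products with the constant $c=1$, and let $f_+=f_1+f_2-w$. Then $w,f_1,f_2,f_3,f_\times,f_+$ contain only monomials of the form $\chi_{\addr{s}}$, with coefficients
\[
w[s]=1,\qquad f_j[s]=\xi(s^j),\qquad f_\times[s]=\xi(s^1)\xi(s^2),\qquad f_+[s]=\xi(s^1)+\xi(s^2)-1.
\]
The constraints in (S1)--(S3) hold. For each triple $(f,g,\theta)$ in (S4) we have $f[s]=g[s]$ whenever $s\models\theta$. Define $h_l=\sum_sh_l[s]\chi_{\addr{s}}$ by
\[
h_l[s]=\begin{cases}f[s],&\text{if }s\models C_1\wedge\dots\wedge C_l,\\ g[s],&\text{otherwise.}\end{cases}
\]
Then $h_l[s]=h_{l-1}[s]$ for all $s\models C_l$, and $h_r=g$. So the constraints in (S4) hold with $c=1$. Since $\xi(\bar 0)=1$, every full unknown restricts to $\chi_{\addr{\bar 0}}$ on $\addr{\bar 0}$. Hence (S5) is satisfied by $a_0=\chi_{\addr{\bar 0}}$, $a_1=\chi_{\addr{\bar 1}}$, and $a=\chi_X\neq 0$.

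\underline{From a solution of the multilinear system}: Since $a\neq0$, both $a_0$ and $a_1$ are nonzero. Therefore $w|_{\addr{\bar 0}}$ and $w|_{\addr{\bar 1}}$ are nonzero. We have $w=c\prod_{k\leq n}e_k$ for some $c$. As the $e_k$ have no constant terms,
\[
w|_{\addr{s}}=c\prod_{k\leq n}e_k[\{x_{k,s_k}\}]\cdot\chi_{\addr{s}}\quad\text{for all }s\in\{0,1\}^n.
\]
The cases $s=\bar 0$ and $s=\bar 1$ show that $c$ and all the numbers $e_k[\{x_{k,\alpha}\}]$ are nonzero. Thus $w[s]\neq0$ for all $s$. It also follows that $a_0$ is a nonzero multiple of $\chi_{\addr{\bar 0}}$, and so $g[\bar 0]\neq0$ for every full $g$. By (S2), all the numbers $w_j[i]$ and $p_j[\bar 0]$ are then nonzero as well. For full $g$ and for $j=1,2,3$ we may therefore define
\[
\tilde g(s):=\frac{g[s]}{g[\bar 0]}\cdot\frac{w[\bar 0]}{w[s]}\qquad\text{and}\qquad\xi_j(i):=\frac{p_j[i]}{p_j[\bar 0]}\cdot\frac{w_j[\bar 0]}{w_j[i]}.
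\]
The constants of the product constraints cancel in these ratios, and (S2) gives
\[
\tilde w(s)=1,\qquad\tilde f_j(s)=\xi_j(s^j),\qquad\tilde f_\times(s)=\xi_1(s^1)\xi_2(s^2),\qquad\xi_1(\bar 0)=1,\qquad\xi_1(\bar 1)=0.
\]

Consider a triple $(f,g,\theta)$ in (S4). For each $l$ there is a constant $c_l$ such that $h_l[s]=c_lh_{l-1}[s]$ for all $s\models C_l$. Since $\bar 0\models\theta$, this includes $s=\bar 0$. Hence $\tilde h_l(s)=\tilde h_{l-1}(s)$ for all $s\models C_l$, and in the same way $\tilde h_r=\tilde g$. Consequently
\begin{equation}\label{agree}
\tilde f(s)=\tilde g(s)\quad\text{for all }s\models\theta.
\end{equation}
For the first two triples, \eqref{agree} says that $\xi_1,\xi_2,\xi_3$ are the same function $\xi$. For the third triple, it says that $\xi(s^1)\xi(s^2)=\xi(s^3)$ for all $s\models\theta_\times$.

It remains to treat addition. By (S3), the functions $\tilde w,\tilde f_1,\tilde f_2,\tilde f_+$ are linearly dependent. The first three are linearly independent, because $(\xi(s^1),\xi(s^2))$ takes the values $(1,1)$, $(1,0)$, and $(0,1)$. Hence there are $\beta_0,\beta_1,\beta_2\in\R$ such that
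\[
\tilde f_+(s)=\beta_0+\beta_1\xi(s^1)+\beta_2\xi(s^2)\quad\text{for all }s.
\]
By \eqref{agree}, this equals $\xi(s^3)$ whenever $s\models\theta_+$. The three satisfying assignments provided by Definition \ref{succdef} give
\[
\beta_0+\beta_1+\beta_2=1,\qquad\beta_0+\beta_1=0,\qquad\beta_0+\beta_2=0.
\]
Thus $\beta_0=-1$ and $\beta_1=\beta_2=1$, and $\xi$ is a solution of the succinct system.
\end{proof}

\section{Translation from multilinear systems to conditional independence}

Fix a multilinear system with goal $a$. The variables of our teams are the elements of $X$, a variable $y_f$ for each unknown $f$, and two private variables $u,v$ for each constraint of type (4). Let $\Sigma$ consist of the atoms $x\ind X\setminus\{x\}$ for $x\in X$, together with the following atoms for each constraint.
\begin{itemize}
\item[(1)] For $f|_Y=0$, the atom $Y\ind y_f$.
\item[(2)] For $f\leftarrow_{\cY}g$, the atoms $Y\ind_{y_g}y_f$, where $Y\in\cY$.
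\item[(3)] For $f\leftarrow g\cdot h$, the atoms
\[
X_g\ind_{y_g}X_hy_f,\qquad X_h\ind_{y_h}y_fy_g,\qquad y_f\ind y_g,\qquad X_h\ind y_f.
\]
\item[(4)] For $\lin(f_1,f_2,f_3,f_4)$, the atom $X\ind_{uv}y_{f_1}y_{f_2}y_{f_3}y_{f_4}$.
\end{itemize}
Let $\tau$ be the atom $X_a\ind y_a$. All these atoms are disjoint, and they can be computed in polynomial time. Only the atoms in (4) have order greater than one.

\begin{theorem}\label{sound}
If $\Sigma\Rightarrow\tau$ has a binary counterexample, then the multilinear system is solvable.
\end{theorem}
\begin{proof}
Let $m$ denote the moments of the counterexample. For each unknown $f$ define
\[
f[S]:=m(Sy_f)\quad\text{for }S\subseteq X_f.
\]
The constant term is $m(y_f)=0$. Since $\tau$ fails, Lemma \ref{moments}(i) shows that $a\neq0$. If $x\in S\subseteq X$, the atom $x\ind X\setminus\{x\}$ gives $m(S)=m(x)m(S\setminus\{x\})$. Hence
\begin{equation}\label{vanish}
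m(S)=0\quad\text{for all nonempty }S\subseteq X.
\end{equation}
We check each type of constraint.
\begin{itemize}
\item[(1)] For $S\subseteq Y$, Lemma \ref{moments}(i) gives $f[S]=m(S)m(y_f)=0$.
\item[(2)] For $S\subseteq Y\in\cY$, Lemma \ref{moments}(ii) gives
\[
f[S]=m(S)m(y_f)+m(Sy_g)m(y_fy_g)=c\cdot g[S],
\]
where $c=m(y_fy_g)$ does not depend on $S$ or $Y$.
\item[(3)] Let $c=m(y_fy_gy_h)$, $S\subseteq X_g$, and $T\subseteq X_h$. We show that $f[ST]=c\cdot g[S]h[T]$. If $S=\varnothing$, both sides vanish, the left one because $X_h\ind y_f$. Suppose that $S\neq\varnothing$. The atom $y_f\ind y_g$ gives $m(y_fy_g)=0$. Applying Lemma \ref{moments}(ii) to the first two atoms, we obtain
\begin{align*}
f[ST]&=m(S)m(Ty_f)+m(Sy_g)m(Ty_fy_g)\\
&=g[S]\cdot m(Ty_fy_g)\qquad\text{(by \eqref{vanish})}\\
&=g[S]\cdot\big(m(T)m(y_fy_g)+m(Ty_h)m(y_fy_gy_h)\big)\\
&=c\cdot g[S]h[T].
\end{align*}
\item[(4)] By Lemma \ref{moments}(iii) and \eqref{vanish}, each of $f_1,\dots,f_4$ is a linear combination of the three polynomials
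\[
\sum_Sm(Su)\chi_S,\qquad\sum_Sm(Sv)\chi_S,\qquad\sum_Sm(Suv)\chi_S,
\]
where $S$ ranges over the nonempty subsets of $X$. So $f_1,\dots,f_4$ are linearly dependent.\qedhere
\end{itemize}
\end{proof}

For the converse, we realize each constraint by a small perturbation of the uniform distribution and add up the perturbations.

\begin{theorem}\label{complete}
If the multilinear system is solvable, then $\Sigma\Rightarrow\tau$ has positive binary counterexamples arbitrarily close to the uniform distribution.
\end{theorem}
\begin{proof}
Let $V$ be the set of all variables, and give each of them the range $\{-1,1\}$. We identify functions on $\{-1,1\}^V$ with multilinear polynomials, and write $\|f\|$ for the maximum of $|f|$. Outside atoms, juxtaposition in this proof denotes multiplication. A positive function $\rho$ with constant term $1$ is the \emph{density} of the positive team $2^{-|V|}\rho$. The marginal of this team on $U\subseteq V$ has density $\rho|_U$.

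Fix $\varepsilon>0$ and a solution, together with a constant $c$ for each constraint of type (2) or (3). Multiplying an unknown by a positive number gives another solution, with rescaled constants. Go through the unknowns in the listed order. Multiply each $f$ by a positive number so small that $\|f\|\leq\varepsilon^2$, and that $|c|\leq\varepsilon$ in all constraints with $f$ on the left. By condition (a) of Definition \ref{multidef}, later steps do not affect these bounds.

For each constraint $\gamma$, let $V_\gamma$ consist of $X$, the variables $y_f$ for the unknowns $f$ of $\gamma$, and the private variables of $\gamma$, if any. We define a function $\rho_\gamma$ of $V_\gamma$, and check that the atoms for $\gamma$ hold in any team whose marginal on $V_\gamma$ has density $\rho_\gamma$.
\begin{itemize}
\item[(1)] For $f|_Y=0$, let $\rho_\gamma=1+y_ff$. Its restriction to $Y\cup\{y_f\}$ is $1$.
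\item[(2)] For $f\leftarrow_{\cY}g$, let $\rho_\gamma=1+y_ff+y_gg+cy_fy_g$. If $Y\in\cY$, then $f|_Y=c\cdot g|_Y$. Since $y_g^2=1$, the restriction of $\rho_\gamma$ to $Y\cup\{y_f,y_g\}$ is
\[
(1+y_g\cdot g|_Y)(1+cy_fy_g).
\]
This is the factorization required by $Y\ind_{y_g}y_f$.
\item[(3)] For $f\leftarrow g\cdot h$, let
\[
\rho_\gamma=1+y_ff+y_gg+y_hh+cy_fy_gh+cy_fy_gy_h.
\]
Since $f=cgh$, the restriction to $X_g\cup X_h\cup\{y_f,y_g\}$ is
\[
(1+y_gg)(1+cy_fy_gh),
\]
which gives the first atom. As $g$ has no constant term, $g|_{X_h}=f|_{X_h}=0$. So the restriction to $X_h\cup\{y_f,y_g,y_h\}$ is
\[
(1+y_hh)(1+cy_fy_gy_h),
\]
which gives the second atom. The restrictions to $\{y_f,y_g\}$ and to $X_h\cup\{y_f\}$ are both $1$, which gives the last two atoms.
\item[(4)] For $\lin(f_1,f_2,f_3,f_4)$, divide a nontrivial linear relation by a coefficient of largest absolute value. This expresses one $f_i$ through the other three, with coefficients in $[-1,1]$. Let $g_1,g_2,g_3$ be those three polynomials divided by $\varepsilon$. Then $f_i=\sum_{j=1}^3c_{ij}g_j$ for $i=1,\dots,4$, where $\|g_j\|\leq\varepsilon$ and $|c_{ij}|\leq\varepsilon$. Let
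\[
\rho_\gamma=(1+ug_1+vg_2+uvg_3)\Big(1+\sum_{i=1}^4y_{f_i}(c_{i1}u+c_{i2}v+c_{i3}uv)\Big).
\]
This is already factorized as the atom requires. After expanding with $u^2=v^2=1$, the terms that contain neither $u$ nor $v$ add up to $1+\sum_iy_{f_i}f_i$.
\end{itemize}

Write $\rho_\gamma=1+\sum_{f\text{ in }\gamma}y_ff+r_\gamma$. In all four cases, each monomial of $r_\gamma$ contains a private variable of $\gamma$ or the variables $y_f$ of two unknowns of $\gamma$. By condition (b) of Definition \ref{multidef}, the restriction of $r_\gamma$ to $V_{\gamma'}$ is therefore zero for every other constraint $\gamma'$. Now define
\[
\rho:=1+\sum_fy_ff+\sum_\gamma r_\gamma,
\]
where the sums range over all unknowns and all constraints. The constant term of $\rho$ is $1$. Moreover, $\|\rho-1\|\to0$ as $\varepsilon\to0$, because the number of summands is fixed and each has norm $O(\varepsilon)$. Thus for small $\varepsilon$, the function $\rho$ is the density of a positive team as close to uniform as we wish.

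We have $\rho|_{V_\gamma}=\rho_\gamma$ for each $\gamma$, and $\rho|_X=1$. Hence the team satisfies $\Sigma$. Finally, the restriction of $\rho$ to $X_a\cup\{y_a\}$ is $1+y_aa\neq1$, whereas its restrictions to $X_a$ and to $\{y_a\}$ are both $1$. So $\tau$ fails.
\end{proof}

\section{Complexity of the implication problem}

We can now combine the translations.

\begin{theorem}\label{main}
The problems $\BCI$, $\Bin$, and $\Bin_k$ for each $k\geq2$ are \emph{co-}$\succR$-complete. The same holds for $\BCI^+$, $\Bin^+$, and $\Bin_k^+$ for each $k\geq 2$. Hardness holds already when one premise has order two, all other premises have order at most one, and the conclusion has order zero.
\end{theorem}
\begin{proof}
\underline{Membership}: Each of the problems is a special case of one of the problems in Proposition \ref{upper}.

\underline{Hardness}: Let $L\in\succR$. By Lemma \ref{normalform}(i) and Theorem \ref{tomulti}, an input can be transformed in polynomial time into a multilinear system that is solvable if and only if the input is in $L$. The system has one constraint of type (4), so the associated implication $\Sigma\Rightarrow\tau$ has the stated form. If the input is in $L$, the implication has a positive binary counterexample by Theorem \ref{complete}. Otherwise it has no binary counterexample at all by Theorem \ref{sound}. The same map therefore reduces the complement of $L$ to each of the problems.
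\end{proof}

In particular, the lower bound of \cite{Makowski} is tight if and only if $\succR=\NEXP$, and the upper bound of \cite{Facets} is tight if and only if $\succR=\EXPSPACE$.

The completeness proof for unconditional atoms in \cite{GPP} uses binary counterexamples, so the algorithm given there decides $\Bin_0$ in polynomial time. The next theorem shows that zero is the only order for which this is possible.

\begin{theorem}\label{orderone}
The problems $\Bin_1$ and $\Bin_1^+$ are $\EXP$-hard, and hence not decidable in polynomial time.
\end{theorem}
\begin{proof}
Repeat the previous reduction, starting from Lemma \ref{normalform}(ii). The multilinear system now has no constraint of type (4), so all atoms have order at most one. The first claim follows because $\EXP$ is closed under complement. The second follows from the time hierarchy theorem.
\end{proof}

\section{Conclusion}

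Conditional independence implication for binary variables, or for variables with given cardinality bounds, is complete for co-$\succR$. Neither strict positivity nor a limit of two conditioning variables makes it easier. The translation into real arithmetic, with one real variable for each assignment, is thus optimal in terms of complexity classes. This is so even for the formulas of \cite{HHK} that consist of a conjunction of independence atoms and one negated atom, evaluated in a two-element structure.

Our results leave two questions unanswered:
\begin{itemize}
\item Is $\Bin_1$ in $\EXP$?
\item What is the complexity for atoms of bounded order when all variables have the same fixed bound $K\geq3$?
\end{itemize}
For the first question, note that our reduction needs its one atom of order two only to express addition. For the second, the obstacle is that Lemma \ref{moments}(ii) acquires further summands when the conditioning variable has more than two values.

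\begin{thebibliography}{99}

\bibitem{Bahadur} R.~R. Bahadur. A representation of the joint distribution of responses to $n$ dichotomous items. In H.~Solomon, editor, \emph{Studies in Item Analysis and Prediction}, pages 158--168. Stanford University Press, 1961.

\bibitem{BDLZ} M.~Bl\"aser, J.~D\"orfler, M.~Li\'skiewicz, and B.~van der Zander. The existential theory of the reals with summation operators. In \emph{ISAAC 2024}, LIPIcs 322. arXiv:2405.04697.

\bibitem{Boege} T.~Boege. \emph{The Gaussian conditional independence inference problem}. PhD thesis, Otto-von-Guericke-Universit\"at Magdeburg, 2022.

\bibitem{Dawid} A.~P. Dawid. Conditional independence in statistical theory. \emph{Journal of the Royal Statistical Society, Series B}, 41(1):1--31, 1979.

\bibitem{GeigerMeek} D.~Geiger and C.~Meek. Quantifier elimination for statistical problems. In \emph{UAI 1999}.

\bibitem{GPP} D.~Geiger, A.~Paz, and J.~Pearl. Axioms and algorithms for inferences involving probabilistic independence. \emph{Information and Computation}, 91(1):128--141, 1991.

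\bibitem{GeigerPearl} D.~Geiger and J.~Pearl. Logical and algorithmic properties of conditional independence and graphical models. \emph{Annals of Statistics}, 21(4):2001--2021, 1993.

\bibitem{Facets} M.~Hannula, \AA.~Hirvonen, J.~Kontinen, V.~Kulikov, and J.~Virtema. Facets of distribution identities in probabilistic team semantics. In \emph{JELIA 2019}.

\bibitem{HHK} M.~Hannula, M.~Hirvonen, and J.~Kontinen. On elementary logics for quantitative dependencies. arXiv preprint, April 2021.

\bibitem{KY} L.~K\"uhne and G.~Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465, 2022.

\bibitem{LiTiling} C.~T. Li. The undecidability of conditional affine information inequalities and conditional independence implication with a binary constraint. arXiv:2104.05634, 2021.

\bibitem{Li} C.~T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Transactions on Information Theory}, 69(6), 2023. arXiv:2205.11461.

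\bibitem{Makowski} M.~Makowski. On the complexity of the conditional independence implication problem with bounded cardinalities. In \emph{MFCS 2024}. arXiv:2408.02550.

\bibitem{Niepert} M.~Niepert. Logical inference algorithms and matrix representations for probabilistic conditional independence. In \emph{UAI 2009}. arXiv:1205.2621.

\bibitem{CH} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \url{github.com/openai/math}, October 2026.

\bibitem{PearlPaz} J.~Pearl and A.~Paz. Graphoids: a graph-based logic for reasoning about relevance relations. In \emph{Advances in Artificial Intelligence II}. North-Holland, 1987.

\bibitem{ZBL} B.~van der Zander, M.~Bl\"aser, and M.~Li\'skiewicz. The hardness of reasoning about probabilities and causality. In \emph{IJCAI 2023}. arXiv:2305.09508.

\end{thebibliography}

\end{document}
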